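# Max-linear tail dependence without pure variables: minimax rates and polynomial-time estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A max-linear stable tail dependence function is described by a nonnegative $d\times K$ loading matrix. Existing high-dimensional guarantees for estimating it require every factor to have a *pure variable*, a coordinate that loads on that factor alone. We remove this assumption and determine the minimax rate. With $n$ observations, unknown margins, unknown $K$, at most $s$ factors per variable and second-order index $r\le1$, the rate is

$$\Big(\frac{\log K}{n}\Big)^{r/(2r+1)}+\Big(\frac{\log d}{n}\Big)^{r/(r+1)} .$$

Rank-based estimators attain it in polynomial time. Recovering $K$ and the loadings requires only that no column be nearly proportional to another, and estimating the tail dependence function does not require even this. The second-order condition is needed exactly for margins of dimension $\lfloor\log_2s\rfloor+2$; the polynomial-time estimators use margins of dimension $2s+1$.

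## 1. Introduction

Let $X\in\mathbb R^d$ have continuous marginal distribution functions $F_j$, and put $U_j=1-F_j(X_j)$. The stable tail dependence function (STDF) of $X$ is

$$L(x)=\lim_{t\downarrow0}t^{-1}\,\mathbb P(U_j\le tx_j\text{ for some }j),\qquad x\in[0,\infty)^d .$$

It is *max-linear* if

$$L(x)=L_A(x)=\sum_{a=1}^K\max_{j\le d}A_{ja}x_j$$

for a nonnegative matrix $A$ with unit row sums. Such functions arise from heavy-tailed linear factor models [8] and max-linear Bayesian networks [10], and they are dense among all STDFs [9]. The problem is to estimate $K$, $A$ and $L$ from $n$ independent copies of $X$ when $d$ and $K$ may be much larger than $n$.

**Previous results.** In fixed dimension, $A$ can be estimated by minimum distance [8] or by clustering [1, 14], and Deng, Tang and Bai [6] select $K$ consistently. Minimax rates in fixed dimension are due to Drees and Huang [7] for bivariate STDFs, and to Zhang et al. [18] for linear factor models with known tail index. Non-asymptotic bounds for the empirical STDF appear in [12]. In very high dimension, Bücher et al. [5] control its low-dimensional margins.

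The strongest high-dimensional recovery result I know is that of Boulin and Bücher [3]; see also [2]. They assume that every factor has a pure variable, that nonzero loadings are bounded away from zero, and that tail correlations converge at rate $t^r$. After solving a maximum clique problem, they recover $K$ and estimate each row of $A$ with Euclidean error

$$O\big(\sqrt s\,(\log(nd)/n)^{r/(2r+1)}\big).$$

They prove no lower bound. The pure variable assumption forces $K$ of the observed variables to be asymptotically independent. It gives a poor fit to their wind data and their full dietary data, and relaxing it is the problem posed in their conclusion. Their sequel [4] allows dependent factors but keeps pure variables.

**What is new.** We treat all row-sparse loading matrices, including those with $K>d$, and prove matching upper and lower bounds in $n$, $d$ and $K$. Apart from constants, the rate is never worse than that of [3], and it is of smaller order when $\log K=o(\log d)$. Our second-order condition concerns more than pairs of variables. We prove that this is unavoidable and find the exact number of variables it must involve.

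## 2. Setting and results

**Loading matrices.** Write $A_a$ for the $a$th column of $A$. Deleting zero columns and merging proportional ones does not change $L_A$, so we always do both. Let $\mathcal A_s$ be the set of the resulting matrices that have at most $s$ nonzero entries in each row. Then $K\le sd$. Define

$$\sigma(A)=\min_{a\ne b}\ \min_{\kappa\ge0}\|A_a-\kappa A_b\|_\infty\in(0,1],$$

with $\sigma(A)=1$ if $K=1$. This measures how far $A$ is from having a redundant column. Taking $\kappa=0$ gives $\|A_a\|_\infty\ge\sigma(A)$. *The pure variable assumption is exactly the extreme case $\sigma(A)=1$.*

**The second-order condition.** On $(0,\infty]^d$ define

$$\Lambda_A(B)=\sum_a\operatorname{Leb}\{v>0: v/A_a\in B\},$$

where division is coordinatewise and $v/0=\infty$. We call $\{v/A_a:v>0\}$ *ray $a$*, and the $a$th summand its *mass* in $B$. We have

$$\Lambda_A(\kappa B)=\kappa\Lambda_A(B),\qquad \Lambda_A\{u_j\le x\}=x,\qquad \Lambda_A\Big(\bigcup_j\{u_j\le x_j\}\Big)=L_A(x).$$

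An *$m$-box* is a set $\{u:x_j<u_j\le y_j\text{ for }j\in J\}$ with $|J|\le m$, $x_j\in[0,1]$, $y_j\in[0,1]\cup\{\infty\}$, and at least one $y_j$ finite. Let $\|\mu-\mu'\|_m$ be the supremum of $|\mu(B)-\mu'(B)|$ over $m$-boxes. Put

$$\nu_t=t^{-1}\mathbb P(U/t\in\cdot\,),\qquad \beta_m(t)=\|\nu_t-\Lambda_A\|_m\le1 .$$

By inclusion–exclusion, $\beta_m$ is the usual bias of the $m$-variate margins of the STDF, up to factors depending on $m$. For $r>0$ and $\tau\in(0,1]$, our second-order condition is

$$\beta_m(t)\le(t/\tau)^r\qquad(0<t\le1).\tag{1}$$

It is vacuous for $t\ge\tau$. It does not require the full $d$-variate law to be close to its limit, so a single observation may contain many extreme factors.

For example, let $X_j=\max_aA_{ja}Z_a$ with independent unit Fréchet factors. Then (1) holds with $r=1$ and $\tau=1/(Cm)$, whatever $d$, $K$ and $A$ are. To see this, note that $1/X=-\log(1-U)$ is the coordinatewise minimum of a Poisson process with intensity $\Lambda_A$. For $t\le1/2$, the event $\{U\in tB\}$ equals $\{1/X\in B'\}$, where $\Lambda_A(B')=t\Lambda_A(B)+O(mt^2)$. Choose $j$ with $y_j<\infty$. The indicator of this event differs from the number of points in $B'$ by at most the number of ordered pairs of distinct points with $u_j\le2t$ and $\min_{\ell\in J}u'_\ell\le2t$. That number has mean at most $4mt^2$.

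**Classes and losses.** Let $d\ge3$ and $2\le\bar K\le sd$. Let $\mathcal P(\sigma)$ be the class of laws with continuous margins and STDF $L_A$ that satisfy (1), where $A\in\mathcal A_s$ has at most $\bar K$ columns and $\sigma(A)\ge\sigma$. Thus $\mathcal P(0)$ imposes no separation, and $\bar K=sd$ imposes no restriction on $K$. The losses are

$$\operatorname{dist}(\hat A,A)=\min_{\pi}\max_{j,a}|\hat A_{j\pi(a)}-A_{ja}|,\qquad \|\hat L-L\|=\sup_{x\ne0}\frac{|\hat L(x)-L(x)|}{\|x\|_1}.$$

Here $\pi$ ranges over permutations, and $\operatorname{dist}=\infty$ if the numbers of columns differ. A finite bound on $\operatorname{dist}$ therefore includes exact recovery of $K$. The second loss is the uniform distance between Pickands dependence functions. Set

$$N=n\tau,\qquad \psi=\Big(\frac{\log\bar K}{N}\Big)^{\frac r{2r+1}}+\Big(\frac{\log d}{N}\Big)^{\frac r{r+1}},\qquad m_*=\lfloor\log_2s\rfloor+2 .$$

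**Theorem 1.** *Fix $s,m\ge2$, $r>0$, $\sigma\in(0,1]$ and $\delta\in(0,1/2)$. There are $c,C>0$, depending only on these numbers, such that the following hold.*

*(a) Let $m\ge m_*$ and $\psi\le c$. There are rank-based estimators with*

$$\inf_{\mathcal P(\sigma)}\mathbb P\{\operatorname{dist}(\hat A,A)\le C\psi\}\ge1-\delta,\qquad \inf_{\mathcal P(0)}\mathbb P\{\|\hat L-L\|\le C\psi\}\ge1-\delta .$$

*If $m\ge2s+1$, then $\hat A$ and each value $\hat L(x)$ can be computed in time polynomial in $n,d,s$, and the constants $C,1/c$ in this part are polynomial in $s$ and $1/\sigma$.*

*(b) Let $r\le1$, $\tau\le1/(2m)$ and $\psi\le c$. Every estimator of $A$, and every estimator of $L$, has error at least $c\psi$ with probability at least $1/4$ under some law in $\mathcal P(1)$.*

*(c) Let $m<m_*\le d$, $\bar K\ge2s$, $\sigma\le1/(2s)$ and $\tau\le1/2$. For every $n$ and all estimators $\hat K,\hat L$,*

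$$\sup_{\mathcal P(\sigma)}\mathbb P\{\hat K\ne K\}\ge\frac12,\qquad \sup_{\mathcal P(\sigma)}\mathbb P\Big\{\|\hat L-L\|\ge\frac1{2sm_*}\Big\}\ge\frac12 .$$

The lower bound (b) holds in the pure variable model, so dropping that assumption does not change the rate. For bounded $\bar K$, the fixed-dimensional rate $N^{-r/(2r+1)}$ persists exactly as long as $\log d=O(N^{r/(2r+1)})$.

The next theorem lets $s$ grow. It determines the cost of $s$ up to a logarithmic factor and shows that sparsity cannot be dropped.

**Theorem 2.** *Let $m\ge2s+1$. A polynomial-time estimator satisfies*

$$\|\hat L-L\|\le C_r\big(s\log(dn/\delta)/N\big)^{r/(2r+1)}$$

*with probability at least $1-\delta$ throughout $\mathcal P(0)$. If $16\le s\le\min(d-1,\bar K,N)$ and $\tau\le1/(2s)$, then every estimator of $L$ has error at least $c_r(s/N)^{r/(2r+1)}$ with probability at least $1/4$ under some law in $\mathcal P(1)$. The constants depend only on $r$.*

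The estimator of $A$ need not know $r$, $\tau$ or $\bar K$.

**Theorem 3.** *Let $m\ge s+1$, and let $\psi'$ be $\psi$ with $\bar K$ replaced by $K\log n$. There is a polynomial-time estimator, depending only on $s,\sigma,\delta$, such that under every law in $\mathcal P(\sigma)$ with $\psi'\le c$ we have $\operatorname{dist}(\hat A,A)\le C\psi'$ with probability at least $1-\delta$. The constants depend only on $s,r,\sigma,\delta$.*

Let $R_{ij}$ be the rank of observation $i$ in coordinate $j$, with rank 1 for the largest value. For $1\le k\le n$, all our estimators are built from

$$\hat\Lambda_k=\frac1k\sum_{i=1}^n\delta_{R_i/k}.$$

Sections 3–5 are deterministic and apply to any measure that is accurate on boxes. Section 6 bounds the error of $\hat\Lambda_k$. We write $\Lambda=\Lambda_A$.

## 3. Recovering the loading matrix

A pure variable isolates one factor. We show that each factor can instead be isolated by a box, which can be found greedily.

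**Proposition 4.** *Let $A\in\mathcal A_s$ with $\sigma(A)\ge\sigma>0$. Let $\mu$ be a measure with $\|\mu-\Lambda\|_{s+1}\le\varepsilon$, where $\varepsilon>0$ and*

$$\xi:=2560\,s^2\varepsilon/\sigma^3<\sigma/4 .$$

*The algorithm below returns $\hat A$ with $\operatorname{dist}(\hat A,A)\le\xi$. Under the same matching of columns, $\hat A_{ja}=0$ whenever $A_{ja}=0$.*

**Algorithm.** Put $\rho=\sigma/4$, $\zeta=\sigma/(16s)$, $q=1+\zeta$ and $w=\rho\zeta$. For each coordinate $j$ do the following.

1. Start with the single cell $\{\rho<u_j\le q\rho\}$.
2. Look for a cell $Q$, a coordinate $\ell$ and $x\in(0,1/q]$ such that
$$\mu(Q\cap\{u_\ell\le x\})>\varepsilon,\quad \mu(Q\cap\{x<u_\ell\le qx\})\le\varepsilon,\quad \mu(Q\cap\{u_\ell>qx\})>\varepsilon .$$
Replace $Q$ by the first and third of these pieces and discard the second. Repeat while possible, at most $s-1$ times.
3. For each final cell $Q$ with $p:=\mu(Q)/w\ge\sigma/2$, compute
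$$\hat\kappa_\ell=\sup\{\kappa\in(0,1]:\mu(\kappa Q\cap\{u_\ell\le\rho^2\})>2s\varepsilon\},\qquad \ell\le d,$$
with $\sup\emptyset=0$. Record the candidate column $(p\hat\kappa_\ell/\rho)_{\ell\le d}$.

Finally, scan all candidates. Keep each one whose $\ell_\infty$ distance from all those already kept exceeds $\sigma/2$.

For $\mu=\hat\Lambda_k$, the tests in step 2 change at only $O(k)$ values of $x$. In step 3, each observation is counted for an interval of values of $\kappa$. The running time is therefore polynomial in $n,d,s$.

*Proof of Proposition 4.* We have $\xi=10s\varepsilon/(w\rho)$, so the hypothesis gives

$$s\varepsilon/w<\sigma^2/160 .\tag{2}$$

Fix $j$. The initial cell meets only the at most $s$ rays with $A_{ja}>0$. Ray $a$ has mass $wA_{ja}$ in it. On that part of the ray, $u_\ell$ ranges over $(t_{\ell a},qt_{\ell a}]$, where $t_{\ell a}=\rho A_{ja}/A_{\ell a}$. If $A_{\ell a}=0$, then $u_\ell=t_{\ell a}=\infty$.

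*Step 1: there are few splits.* No ray can meet both cells created by a split. We claim that a cell at depth $i$ is an $(i+1)$-box met by at least one and at most $s-i$ rays. This holds at depth 0. If it holds for $Q$, the three pieces tested are $(s+1)$-boxes. Both new cells then have positive $\Lambda$-measure and meet disjoint sets of rays, which proves the claim for them.

Hence no more than $s-1$ splits are possible, and no final cell can be split. The discarded pieces have total $\Lambda$-measure at most $2(s-1)\varepsilon$.

*Step 2: final cells isolate rays.* Call a ray *heavy* in a cell if its mass there exceeds $2\varepsilon$. Suppose that distinct rays $a,b$ are heavy in a final cell $Q$. Put $M=q^{2s+2}\le e^{\sigma/4}\le1+\sigma/2$.

Assume that $Mt_{\ell a}\le\min(1,t_{\ell b})$ for some $\ell$. Consider the $2s+1$ windows $(x,qx]$ with $x=q^it_{\ell a}$, $1\le i\le2s+1$. They lie in $(0,1]$, above the values of $u_\ell$ on ray $a$ and below those on ray $b$. Within $Q$ each ray meets at most two windows, so some window is met by none. This window gives a valid split, a contradiction.

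By symmetry, $\min(1,t_{\ell a})$ and $\min(1,t_{\ell b})$ are within a factor $M$ for every $\ell$. Take reciprocals, multiply by $\rho A_{ja}$, and put $\kappa=A_{ja}/A_{jb}$. Then

$$\max(\rho A_{ja},A_{\ell a})\quad\text{and}\quad\max(\rho A_{ja},\kappa A_{\ell b})$$

are within a factor $M$, and the first is at most 1. Thus $\|A_a-\kappa A_b\|_\infty\le\rho+M-1<\sigma$, again a contradiction. So a final cell has at most one heavy ray.

*Step 3: every candidate is accurate.* By (2), a cell with $p\ge\sigma/2$ has $\Lambda(Q)>2s\varepsilon$, so it has a heavy ray $a$. This ray has lost at most $2(s-1)\varepsilon$ of its initial mass, and the other rays have total mass at most $2(s-1)\varepsilon$ in $Q$. Consequently

$$|p-A_{ja}|\le2s\varepsilon/w,$$

and in particular $A_{ja}\ge\rho$.

Put $\kappa_\ell=\rho A_{\ell a}/A_{ja}\le1$. On ray $a$, the condition $u_\ell\le\rho^2$ is equivalent to $u_j\le\rho\kappa_\ell$. Scaling $Q$ by $\kappa\le1$ multiplies both the lost mass and the mass of the other rays by $\kappa$. Therefore

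$$\Big|\mu(\kappa Q\cap\{u_\ell\le\rho^2\})-\rho A_{ja}\min\{\kappa\zeta,(\kappa_\ell-\kappa)_+\}\Big|\le(2s-1)\varepsilon .$$

It follows that $\hat\kappa_\ell\le\kappa_\ell$. This also proves the assertion about zero entries.

Let $h=4s\varepsilon/(wA_{ja})$. If $\kappa_\ell\ge2h$, then at $\kappa=\kappa_\ell-h$ the subtracted term is at least $4s\varepsilon$, so this $\kappa$ passes the test. In all cases, $\kappa_\ell-2h\le\hat\kappa_\ell\le\kappa_\ell$. Hence

$$|p\hat\kappa_\ell/\rho-A_{\ell a}|\le\frac{|p-A_{ja}|+2hA_{ja}}{\rho}\le\frac{10s\varepsilon}{w\rho}=\xi .$$

*Step 4: every column is found once.* Given $a$, choose $j$ with $A_{ja}\ge\sigma$. By Step 1, ray $a$ has mass at least $w\sigma-2(s-1)\varepsilon$ in one final cell. By (2), it is heavy there and the cell produces a candidate.

Candidates for the same column are within $2\xi<\sigma/2$ of each other. Candidates for different columns are at least $\sigma-2\xi>\sigma/2$ apart. The final scan keeps exactly one candidate for each column. ∎

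## 4. Estimating $L$ without separation

Given $x$, drop its zero coordinates and relabel so that $0<x_1\le x_2\le\cdots$. For each $j$, put $E=\{u_j\le1\}$ and $E_\ell=\{u_\ell\le x_\ell/x_j\}$ for $\ell<j$. Define

$$\hat D_j=\min\Big\{\int_E\Big(1-\sum_{\ell<j}z_\ell\mathbf 1_{E_\ell}\Big)_+d\mu\ :\ z_\ell\ge0,\ \sum_{\ell<j} z_\ell\le s\Big\},\qquad \hat L(x)=\sum_jx_j\hat D_j .$$

For $\mu=\hat\Lambda_k$, each $\hat D_j$ is the value of a linear program with at most $d+k$ variables.

**Proposition 5.** *If $A\in\mathcal A_s$ and $\|\mu-\Lambda\|_{2s+1}\le\varepsilon$, then $\|\hat L-L_A\|\le5\varepsilon$.*

The proof decomposes a union in the spirit of Hunter's inequality [13] and uses standard randomized rounding, as in [11]. The constant factor lost in rounding multiplies only a quantity that vanishes under $\Lambda$.

*Proof.* By homogeneity, $L_A(x)=\sum_jx_jD_j$, where $D_j=\Lambda(E\setminus\bigcup_{\ell<j}E_\ell)$.

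Fix $j$. On each ray the sets $E_\ell$ are nested. For each of the at most $s$ rays meeting $E$, choose $\ell<j$ maximizing $A_{\ell a}x_\ell$. Let $S$ be the set of chosen indices, which is empty if $j=1$, and let $B=E\setminus\bigcup_{\ell\in S}E_\ell$. Then

$$\Lambda(B)=D_j,\qquad \Lambda(B\cap E_\ell)=0\quad\text{for all }\ell<j .$$

Taking $z=\mathbf 1_S$ gives $\hat D_j\le\mu(B)\le D_j+\varepsilon$.

For any set $T$ of at most $s$ indices below $j$, the sets $B$ and $B\setminus\bigcup_{\ell\in T}E_\ell$ are $(2s+1)$-boxes with the same $\Lambda$-measure. Hence

$$\mu\Big(B\cap\bigcup_{\ell\in T}E_\ell\Big)\le2\varepsilon .$$

Let $z$ be feasible and put $g=\sum_\ell z_\ell\mathbf 1_{E_\ell}$. Form $T$ by $s$ independent draws, each selecting $\ell$ with probability $z_\ell/s$ and nothing with the remaining probability. A point $u$ is covered with probability

$$1-(1-g(u)/s)^s\ge1-e^{-g(u)}\ge\tfrac12\min(1,g(u)).$$

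Averaging over $T$ gives $\int_B\min(1,g)\,d\mu\le4\varepsilon$. The objective at $z$ is therefore at least $\mu(B)-4\varepsilon\ge D_j-5\varepsilon$. Multiply by $x_j$ and sum over $j$. ∎

## 5. Margins of logarithmic dimension suffice

The following lemma is the partial identification argument of Wigderson and Yehudayoff [17].

**Lemma 6.** *Let $\eta$ be a signed measure on $\{0,1\}^p$ with at most $S$ atoms, and let $H=\lfloor\log_2S\rfloor$. Suppose that $|\eta(Q)|\le\varepsilon$ for every subcube $Q$ fixing at most $H$ coordinates. Then $|\eta(\{\omega\})|\le S^H\varepsilon$ for all $\omega$.*

*Proof.* Call $J$ *admissible* for an atom $\omega$ if at most $S2^{-|J|}$ atoms agree with $\omega$ on $J$. The empty set is admissible. Let $J_\omega$ be an admissible set of maximal size $h=h(\omega)$. Then $h\le H$.

Suppose another atom $\omega'$ agrees with $\omega$ on $J_\omega$, and choose a coordinate $i$ where they differ. By maximality, more than $S2^{-h-1}$ atoms agree with $\omega$ on $J_\omega\cup\{i\}$. So fewer than $S2^{-h-1}$ agree with $\omega'$ there, and $h(\omega')>h(\omega)$.

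Apply the hypothesis to the subcube agreeing with $\omega$ on $J_\omega$. If $h=H$, it contains no other atom. Otherwise, downward induction on $h$ gives

$$|\eta(\{\omega\})|\le\varepsilon+(S-1)S^{H-h-1}\varepsilon\le S^{H-h}\varepsilon .\qquad∎$$

**Proposition 7.** *For all $A,A'\in\mathcal A_s$ and all $m$,*

$$\|\Lambda_A-\Lambda_{A'}\|_m\le(4sm+1)(2s)^{m_*-1}\,\|\Lambda_A-\Lambda_{A'}\|_{m_*}.$$

*In particular, the $m_*$-variate margins of $L_A$ determine $A$ within $\mathcal A_s$, up to the order of its columns.*

*Proof.* Let $B$ be an $m$-box, and choose $j$ with $B\subset\{u_j\le1\}$. For every finite endpoint $z$ of $B$, in coordinate $\ell$ say, record the bit $\mathbf 1\{u_\ell\le z\}$. This gives a string $\omega(u)$ of at most $2m$ bits, and $B$ is the preimage of one string.

At most $2s$ rays of the two matrices meet $\{u_j\le1\}$. Along such a ray, each bit has the form $\mathbf 1\{u_j\le z'\}$. We can therefore partition $(0,1]$ into at most $4sm+1$ intervals $I$, open on the left and closed on the right, so that $\omega$ is constant on each ray within each slab $\{u_j\in I\}$.

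Restrict $\Lambda_A-\Lambda_{A'}$ to a slab and push it forward by $\omega$. The result has at most $2s$ atoms. A subcube fixing at most $\lfloor\log_2(2s)\rfloor=m_*-1$ bits pulls back to an $m_*$-box. Apply Lemma 6 and sum over the slabs.

For the last assertion, the $m_*$-variate margins determine the measures of all $m_*$-boxes. By the inequality with $m=d$ and homogeneity, they determine $\Lambda_A$, hence its rays and the density on each ray. ∎

## 6. The empirical measure

A union bound over boxes gives an error of order $\sqrt{\log d/k}$. Part (a) below improves this. The events $\{u_j\le x\}$ have small metric entropy under $\Lambda$, so $d$ enters only through events of small probability.

**Lemma 8.** *Let $A\in\mathcal A_s$ and $m\ge2$. There is a universal constant $C_0$ such that each of the following holds with probability at least $1-\delta$.*

*(a) For $k\le n$,*

$$\|\hat\Lambda_k-\Lambda\|_m\le C_0m\Big\{\beta_m(k/n)+\sqrt{\frac{s\log(eK/\delta)}k}+\frac{\log(d/\delta)}k\Big\}.$$

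*(b) For $2k\le n$,*

$$\|\hat\Lambda_k-\Lambda\|_m\le2\beta_m(2k/n)+C_0\sqrt{\frac{(m+s)\log(dn/\delta)}k}.$$

*Proof.* Put $t=k/n$, $\nu=\nu_t$ and $\tilde\Lambda=k^{-1}\sum_i\delta_{U_i/t}$. For any fixed set $S$, Bernstein's inequality gives

$$|\tilde\Lambda(S)-\nu(S)|\le\sqrt{2\nu(S)z/k}+z/k\tag{3}$$

with probability at least $1-2e^{-z}$. Constants $C$ in this proof are universal.

**(a)** Let $\gamma$ be the expression in braces, and put $\lambda=\log(eK/\delta)$. We may assume $\gamma<1$.

*Nets.* Let $\mathcal H$ consist of the sets $\{u_j\le x\}$ with $x\in\{0,1/k,\dots,1\}$. For two such sets,

$$\Lambda(H\triangle H')=\sum_a|xA_{ja}-x'A_{j'a}|,\qquad \nu(H\triangle H')\le\Lambda(H\triangle H')+2\gamma .\tag{4}$$

The inequality holds because $H\triangle H'$ is a disjoint union of two 2-boxes.

The vectors $(xA_{ja})_a$ are $s$-sparse and lie in the unit ball of $\ell_1^K$. By the volume bound, $\mathcal H$ has a $2^{-i}$-net $\mathcal H_i\subset\mathcal H$ for the pseudometric $\Lambda(H\triangle H')$, with $|\mathcal H_i|\le(3K2^i)^s$. Let $\pi_i$ map each set to a nearest member of $\mathcal H_i$. Let $I$ be the least integer with $2^{-I}\le\gamma$, so that $\gamma<2^{1-I}$.

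*Chaining.* An $m$-box $B$ with endpoints on the grid is the intersection of a list of $2m$ members of $\mathcal H$ or their complements, the first not complemented. Apply $\pi_I$ to each member to obtain $B_I$. Then obtain $B_{i-1}$ from the list for $B_i$ by applying $\pi_{i-1}$. By (4),

$$\nu(B_0)\le1,\qquad \nu(B_i\triangle B_{i-1})\le12m2^{-i}\quad(1\le i\le I).$$

There are at most $(2|\mathcal H_i|)^{2m}$ lists at level $i$. Apply (3) with $z=Cms(\lambda+i)$ to all sets $B_0$, $B_i\setminus B_{i-1}$ and $B_{i-1}\setminus B_i$. With probability at least $1-\delta/3$, simultaneously for all $B$,

$$|(\tilde\Lambda-\nu)(B_I)|\le Cm\sum_{i=0}^I\Big\{\sqrt{\frac{2^{-i}s(\lambda+i)}k}+\frac{s(\lambda+i)}k\Big\}\le Cm\{\gamma+(I+1)^2\gamma^2\}\le Cm\gamma .$$

The same argument for lists of length one gives $|(\tilde\Lambda-\nu)(\pi_IH)|\le C\gamma$ for all $H$, with probability at least $1-\delta/3$.

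*Remainders.* By (4), $\nu(H\triangle\pi_IH)\le3\gamma$. Apply (3) to these $d(k+1)$ sets with $z=\log(12dk/\delta)$. We have $z/k\le C\gamma$, because $\gamma\ge k^{-1/2}$ and $\gamma\ge\log(d/\delta)/k$. So, with probability at least $1-\delta/3$, $\tilde\Lambda(H\triangle\pi_IH)\le C\gamma$ for all $H$. On the intersection of the three events,

$$|(\tilde\Lambda-\nu)(B)|\le Cm\gamma,\qquad |(\tilde\Lambda-\nu)(H)|\le C\gamma$$

for all grid boxes $B$ and all $H\in\mathcal H$.

*Ranks.* For $H=\{u_j\le x\}\in\mathcal H$, the index sets $\{i:R_{ij}\le kx\}$ and $\{i:U_{ij}\le tx\}$ are nested. Their sizes are $kx=k\nu(H)$ and $k\tilde\Lambda(H)$, so they differ in at most $Ck\gamma$ indices. Thus $|\hat\Lambda_k(B)-\tilde\Lambda(B)|\le Cm\gamma$ for grid boxes. Also $|\nu(B)-\Lambda(B)|\le\gamma$.

Finally, rounding the endpoints of an arbitrary box down to the grid leaves its $\hat\Lambda_k$-measure unchanged and changes its $\Lambda$-measure by at most $2m/k$. This proves (a).

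**(b)** Now put $\lambda=\log(dn/\delta)$ and $\gamma=\sqrt{(m+s)\lambda/k}$. We may assume that $\gamma$ is smaller than any given universal constant. Allow finite endpoints in $\{0,1/k,\dots,2\}$. By homogeneity, these boxes satisfy $|\nu(B)-\Lambda(B)|\le2\beta_m(2t)$. There are at most $(Cdk^2)^m$ of them. By (3), with probability at least $1-\delta$, all such boxes and all grid points $x$ satisfy

$$|(\tilde\Lambda-\nu)(B)|\le C\gamma,\qquad |\tilde\Lambda\{u_j\le x\}-x|\le C\big(\sqrt{x\lambda/k}+\lambda/k\big)\le C\gamma(x+1/s).$$

Let $\gamma'$ be a sufficiently large constant multiple of $\gamma$. Then every $x\in[0,1]$ has grid points $x^-\le x\le x^+$, within $\gamma'(x+1/s)$ of $x$, such that

$$\{i:U_{ij}\le tx^-\}\subset\{i:R_{ij}\le kx\}\subset\{i:U_{ij}\le tx^+\}.$$

So $\hat\Lambda_k(B)$ lies between the $\tilde\Lambda$-measures of two grid boxes obtained by perturbing the endpoints of $B$ in this way.

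It remains to bound the effect of this perturbation on $\Lambda$. Ray $a$ has mass $(Q_a-P_a)_+$ in $B$, where

$$P_a=\max_{\ell\in J} x_\ell A_{\ell a},\qquad Q_a=\min_{\ell\in J:\,y_\ell<\infty}y_\ell A_{\ell a}.$$

The perturbation moves $P_a$ by at most $\gamma'(P_a+1/s)$ and $Q_a$ by at most $\gamma'(Q_a+1/s)$. It therefore changes $(Q_a-P_a)_+$ by at most $2\gamma'(Q_a+1/s)$. If $y_j<\infty$, only the at most $s$ rays with $A_{ja}>0$ contribute, and $Q_a\le A_{ja}$. The total change is at most $4\gamma'$. ∎

## 7. Proofs of the upper bounds

**Theorem 1(a).** Take $k=\lceil N\psi^{1/r}\rceil$. Then

$$\beta_m(k/n)\le2^r\psi,\qquad \sqrt{\log\bar K/k}\le\psi,\qquad \log d/k\le\psi .$$

If $m\ge2s+1$, Lemma 8(a) gives $\|\hat\Lambda_k-\Lambda\|_{2s+1}\le C_{r,\delta}\,s^{3/2}\psi$ with probability at least $1-\delta$. Apply Propositions 4 and 5 with $\mu=\hat\Lambda_k$.

If only $m\ge m_*$, the lemma gives $\|\hat\Lambda_k-\Lambda\|_{m_*}\le\varepsilon:=C\psi$ with probability at least $1-\delta$. Choose any $A'\in\mathcal A_s$ with $\|\hat\Lambda_k-\Lambda_{A'}\|_{m_*}\le\varepsilon$. On this event such a matrix exists, and Proposition 7 gives $\|\Lambda_{A'}-\Lambda\|_{2s+1}\le C\psi$. Apply Propositions 4 and 5 with $\mu=\Lambda_{A'}$. ∎

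**Theorem 2, upper bound.** Put $\phi=(s\log(dn/\delta)/N)^{r/(2r+1)}$. The loss of $\hat L$ is at most 1, so we may assume $\phi^{1/r}\le1/4$. Apply Lemma 8(b) to $(2s+1)$-boxes with $k=\lceil N\phi^{1/r}\rceil$, and then Proposition 5. ∎

**Theorem 3.** We first estimate $K$ and then use Lepski's method [15]. Let $k$ range over the powers of two up to $n$. Put $\delta'=\delta/(1+\log_2n)$ and

$$\varepsilon(k,K)=2C_0(s+1)\Big\{\sqrt{s\log(eK/\delta')/k}+\log(d/\delta')/k\Big\}.$$

Let $k_*$ be the largest $k$ with $2C_0(s+1)(k/N)^r\le\varepsilon(k,K)$. By Lemma 8(a), with probability at least $1-\delta$,

$$\|\hat\Lambda_k-\Lambda\|_{s+1}\le\varepsilon(k,K)\quad\text{for all }k\le k_* .$$

We have $\varepsilon(k_*,K)\le C\psi'$. If $2k_*\ge N\psi'^{1/r}$, this follows by substitution. Otherwise, maximality of $k_*$ gives $\varepsilon(2k_*,K)\le C(2k_*/N)^r\le C\psi'$. It follows that $\log(d/\delta')/k_*\le C\psi'$, and hence $\varepsilon(k_*,sd)\le C\sqrt{\psi'}$.

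Let $k_0$ be the least $k$ for which $\varepsilon(k,sd)$ satisfies the smallness condition of Proposition 4. This number is known, and $k_0\le k_*$ when $\psi'$ is small. Running the algorithm at $k_0$ with tolerance $\varepsilon(k_0,sd)$ therefore yields the true $K$.

For $k\ge k_0$, run the algorithm with tolerance $\varepsilon(k,K)$. Call its output $\hat A^{(k)}$, and let $\xi_k$ be the corresponding value of $\xi$. Select the largest $\hat k$ such that

$$\operatorname{dist}(\hat A^{(\hat k)},\hat A^{(k)})\le2\xi_k\quad\text{for all }k_0\le k\le\hat k .$$

Since $\xi_k$ decreases in $k$, the value $k_*$ passes this test. So $\hat k\ge k_*$ and $\operatorname{dist}(\hat A^{(\hat k)},A)\le3\xi_{k_*}\le C\psi'$. ∎

## 8. Proofs of the lower bounds

We use a standard testing argument. Let $P_0,\dots,P_G$ be laws of the sample, and suppose that the parameter of each $P_g$, $g\ge1$, is at distance at least $\Delta$ from that of $P_0$. Let $\bar P$ be the average of $P_1,\dots,P_G$. If $\operatorname{TV}(P_0,\bar P)\le1/2$, then every estimator has error at least $\Delta/2$ with probability at least $1/4$ under one of these laws.

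If the likelihood ratios $W_g=dP_g/dP_0$ are independent under $P_0$ and $\mathbb E_0W_g^2\le(1+G)^{1/4}$, then Cauchy–Schwarz gives

$$\operatorname{TV}(P_0,\bar P)\le\frac12\sqrt{\frac{(1+G)^{1/4}-1}{G}}\le\frac14 .\tag{5}$$

We may reveal latent variables to the estimator, since this only helps it. A construction with fewer than $d$ coordinates is completed by duplicating a coordinate, which changes neither $\sigma(A)$ nor the bias bounds.

### 8.1 A building block

Let $\theta$ be a probability vector on $\{1,\dots,b\}$ with $|b\theta_a-1|\le h\le1/4$, and put $t_0=\tau(4h)^{1/r}$. Let $V$ be uniform on $(0,1)$. Given $V$, draw a label $Z$ from $\theta$ if $V\le t_0$, and uniformly otherwise. Set

$$X_0=-V,\qquad X_a=-V-\mathbf 1\{Z\ne a\}\quad(1\le a\le b).$$

Let $A$ have row 0 equal to $\theta$ and row $a$ equal to the $a$th unit vector. Then $\sigma(A)=1$. We claim that, for all $m$ and all $t\le1/(2b)$,

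$$\beta_m(t)\le2h\,\mathbf 1\{t>t_0\}\le\tfrac12(t/\tau)^r .\tag{6}$$

In particular, the STDF is $L_A$.

To prove (6), let $G_a(v)=\mathbb P(V\le v,Z=a)$, so that $G_a(1)\ge t$. On $\{Z=a\}$ we have $U_0=V$ and $U_a=G_a(V)$, while every other coordinate of $U/t$ exceeds 1. Thus, under $\nu_t$, label $a$ contributes Lebesgue measure in the coordinate $u_a$, as does ray $a$ under $\Lambda$. For boxes, the only difference is that the constraint $u_0\le x$ reads $u_a\le G_a(tx)/t$ instead of $u_a\le\theta_ax$. These thresholds differ by at most $(h/b)\mathbf 1\{t>t_0\}$. Summing over two endpoints and $b$ labels gives (6).

For one observation, the $\chi^2$ divergence of this law from the law with uniform $\theta$ is at most $t_0h^2$.

### 8.2 The first term in Theorem 1(b)

Take $G=\lfloor\min(\bar K/2,d/3)\rfloor$ independent blocks with $b=2$. Since $\bar K\le sd$, we have $\log(1+G)\ge c\log\bar K$. Under $P_0$ all blocks have $\theta=(1/2,1/2)$. Under $P_g$, block $g$ instead has $\theta=((1+h)/2,(1-h)/2)$.

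Consider an $m$-box with a finite upper endpoint in some block. If it also has one in another block, its $\Lambda$-measure is 0 and its $\nu_t$-measure is at most $t$. Otherwise, the constraints in the other blocks do not affect its $\Lambda$-measure, and they hold, independently of the first block, with probability at least $1-mt$. Since $r\le1$ and $\tau\le1/(2m)$, (6) gives

$$\beta_m(t)\le\tfrac12(t/\tau)^r+mt\le(t/\tau)^r\qquad(t\le\tau).$$

The first inequality also holds with $d$ in place of $m$, which identifies the STDF. So all these laws lie in $\mathcal P(1)$.

The likelihood ratios are independent, and

$$\mathbb E_0W_g^2\le\exp(nt_0h^2)=\exp(4^{1/r}Nh^{2+1/r}).$$

Hence (5) applies with $h=c(\log\bar K/N)^{r/(2r+1)}$.

Between $P_0$ and $P_g$, the largest entry in row 0 of block $g$ changes by $h/2$. So does $L(e_0+e_1)$, where $e_0,e_1$ are the unit vectors of coordinates 0 and 1 of that block. Both parameters are therefore separated by at least $h/4$.

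### 8.3 The second term in Theorem 1(b)

There are now two factors. One coordinate has a weak loading, which the other coordinates can imitate by chance. Let $h\le1/(4m)$ and

$$v_0=2h\tau(4mh)^{1/r}\le h .$$

Let $V$ and $Z$ be independent and uniform on $(0,1)$ and $\{1,2\}$. Given $(V,Z)$, let $T_3,\dots,T_d$ be independent coins with

$$\mathbb P(T_\ell=1\mid V,Z)=\min\{1,(V/v_0)^r\}\,\mathbf 1\{V\le h\}.$$

Put $X_a=-V-\mathbf 1\{Z\ne a\}$ for $a=1,2$. For $\ell\ge3$ put

$$-X_\ell=\begin{cases}V,&Z=1,\\ V/h,&Z=2,\ T_\ell=1,\\ 1+V,&Z=2,\ T_\ell=0.\end{cases}$$

This defines $P_0$. For $3\le g\le d$, define $P_g$ by replacing $T_g$ with $\mathbf 1\{V\le h\}$. Call the unreplaced coins *ordinary*.

Let $A$ have first two rows $(1,0)$ and $(0,1)$, and row $(1,0)$ for each ordinary coin. Under $P_g$, let row $g$ be $(1,h)/(1+h)$.

*Membership in $\mathcal P(1)$.* First set all ordinary coins to zero. Then, on $\{Z=a\}$, the vector $U$ agrees with $(V/2)/A_a$ in every coordinate where either is at most $1/2$. So the bias of this modified law vanishes for $t\le1/2$.

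Now restore the coins. Let $\ell$ be ordinary and $y\le t\le1/2$. In the modified law, the event $\{U_\ell\le y\}$ is $\{Z=1,V\le2y\}$. In the actual law it also has probability $y$, and it is contained in $\{-X_\ell\le2y\}$ up to a null set. The symmetric difference of the two events therefore has probability at most

$$2\,\mathbb P(Z=2,\ T_\ell=1,\ V\le2ht)\le2ht\,(2ht/v_0)^r=\frac{t}{2m}(t/\tau)^r .$$

An $m$-box involves at most $2m$ such events, so (1) holds. The same estimate shows that $\beta_d(t)\to0$, so the STDF is $L_A$.

*Testing.* Condition on all $(V_i,Z_i)$, and put

$$\Pi=\prod_{i:V_i\le v_0}(V_i/v_0)^r .$$

The conditional likelihood ratios are

$$W_g=\Pi^{-1}\mathbf 1\{T_{ig}=1\text{ whenever }V_i\le v_0\}.$$

They are independent, with second moment $1/\Pi$. Moreover,

$$\mathbb E\log(1/\Pi)=nrv_0=2r(4m)^{1/r}Nh^{1+1/r}.$$

Choose $h=c(\log d/N)^{r/(r+1)}$ so that this is at most $\frac1{32}\log(d-1)$. By Markov's inequality, $1/\Pi\le(d-1)^{1/4}$ with probability at least $7/8$. Applying (5) conditionally, with $G=d-2$, gives $\operatorname{TV}(P_0,\bar P)\le1/8+1/4$.

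Between $P_0$ and $P_g$, the largest entry in row $g$ and the value $L(e_2+e_g)$ both change by $h/(1+h)$. Both parameters are separated by at least $h/4$. Together with Section 8.2, this proves Theorem 1(b). ∎

### 8.4 Theorem 1(c)

Let $p=m_*$, so that $2^{p-2}\le s$. Let $A^{\rm even}$ and $A^{\rm odd}$ have columns $2^{2-p}z$, where $z$ ranges over the nonzero vectors in $\{0,1\}^p$ of even and odd weight, respectively.

Both matrices belong to $\mathcal A_s$. Distinct nonzero binary vectors satisfy $\|z-\kappa z'\|_\infty\ge1/2$, so both have $\sigma(A)\ge1/(2s)$. Their numbers of columns are $2^{p-1}-1$ and $2^{p-1}$. Evaluation at the all-ones vector shows that their STDFs are at distance at least $1/(sp)$.

Let $V$ be uniform on $(0,1)$, and put $X_j=-V-\mathbf 1\{Z_j=0\}$. Under the first law, $Z$ is uniform on all vectors of even weight, independently of $V$. Under the second, $Z$ is uniform on the odd vectors when $V\le t_0$, and on the even vectors otherwise. In both cases $U_j=(V+\mathbf 1\{Z_j=0\})/2$. The loading matrices are $A^{\rm even}$ and $A^{\rm odd}$, respectively.

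Under either parity, any $p-1$ bits are independent and uniform. The $(p-1)$-variate margins therefore do not depend on $t_0$, and both laws have $\beta_{p-1}(t)=0$ for $t\le1/2$. Both lie in $\mathcal P(\sigma)$.

The laws of the two samples are within $nt_0$ in total variation. Letting $t_0\downarrow0$ proves (c). It also shows that $m_*$ cannot be lowered in Proposition 7. ∎

### 8.5 The lower bound in Theorem 2

Use one block from Section 8.1 with $b=2\lfloor s/2\rfloor$. For $\omega\in\{0,1\}^{b/2}$ put

$$\theta_{2i-1}=(1+h\omega_i)/b,\qquad \theta_{2i}=(1-h\omega_i)/b .$$

By (6), these laws lie in $\mathcal P(1)$. The Varshamov–Gilbert bound [16, Lemma 2.9] provides words $\omega^0=0,\omega^1,\dots,\omega^M$ with $M\ge2^{b/16}$ and pairwise Hamming distance at least $b/16$.

At $x=(1,\theta)$, the STDFs for $\theta$ and $\theta'$ differ by $\|\theta-\theta'\|_1/2$, and $\|x\|_1=2$. So the STDFs are pairwise at least $h/32$ apart.

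The Kullback–Leibler divergence of each sample law from that for $\omega^0$ is at most $nt_0h^2$. For $h=c_r(s/N)^{r/(2r+1)}$ this is at most $(\log M)/16$. With this divergence bound and $M\ge2$, [16, Theorem 2.5] states that every estimator errs by at least half the separation with probability at least $1/4$ under one of the laws. ∎

## 9. Consequences and scope

**Extremal directions and failure probabilities.** Suppose, as in [3], that the nonzero loadings are at least $\eta$, and that $\xi<\eta$ in Proposition 4. Then $\hat A$ has exactly the support of $A$, so all extremal directions are recovered. Moreover,

$$(1-\xi/\eta)A\le\hat A\le(1+\xi/\eta)A$$

entrywise. For any nondecreasing, positively homogeneous $f:[0,\infty)^d\to[0,\infty)$ we have $\Lambda_A\{f(1/u)>1\}=\sum_af(A_a)$. Hence the limiting measures of all these failure sets are estimated simultaneously with relative error at most $\xi/\eta$. This covers weighted sums, maxima, minima and order statistics of all $d$ variables.

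**The two-stage model of Boulin and Bücher.** The conclusion of [3] proposes the model $Y=B_1B_2Z+E$. Here $B_1$ has pure variables, $B_2$ is a nonnegative $K\times K$ matrix, the factors $Z$ are asymptotically independent with tail index $\alpha$, and $E$ has lighter tails. The authors expect identifiability, probably under triangularity of $B_2$.

Invertibility of $B_2$ is enough. Normalize $B_1$ and $B_2$ to have unit row sums, and put $W=B_1B_2$. By [3, Section 2.2], the STDF is $L_A$ with

$$A_{ja}=W_{ja}^\alpha\Big/\sum_bW_{jb}^\alpha .$$

The rows of $B_2$ occur among those of $W$, and the columns of $B_2$ are nonzero and pairwise non-proportional. Entrywise powers and row scalings preserve these column properties. Therefore $\sigma(A)$ has a positive lower bound depending only on $B_2$ and $\alpha$. Under (1), Theorem 1 estimates $K$ and $A$ with any $s\ge\max(K,2)$.

The index $\alpha$ is determined by the margins of $Y$, and $A$ and $\alpha$ determine $W$. The rows of $B_2$ are the vertices of the convex hull of the rows of $W$, and $B_1=WB_2^{-1}$. Thus both matrices are identifiable up to relabelling.

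**Scope.** The matching lower bound in Theorem 1 is proved for $r\le1$, while the upper bounds hold for all $r>0$. The powers of $s$ and $\sigma$ in Proposition 4 are not claimed to be optimal. The estimator of Section 4 need not itself be an STDF. Polynomial running time is proved when (1) holds for $m=s+1$ in the case of $A$, and for $m=2s+1$ in the case of $L$; no such claim is made for the reduction to $m_*$ variables.

## References

1. M. Avella Medina, R. A. Davis and G. Samorodnitsky. Spectral learning of multivariate extremes. *J. Mach. Learn. Res.* 25 (2024).
2. A. Boulin. Estimating max-stable random vectors with discrete spectral measure using model-based clustering. arXiv:2402.01609.
3. A. Boulin and A. Bücher. Structured linear factor models for tail dependence. arXiv:2507.16340.
4. A. Boulin and A. Bücher. Dimension reduction in multivariate extremes via latent linear factor models. arXiv:2602.23143.
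5. A. Bücher, Y. Choi, K. Effertz and S. Volgushev. Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.
6. S. Deng, H. Tang and S. Bai. On estimation and order selection for multivariate extremes via clustering. arXiv:2406.14535.
7. H. Drees and X. Huang. Best attainable rates of convergence for estimators of the stable tail dependence function. *J. Multivariate Anal.* 64 (1998).
8. J. H. J. Einmahl, A. Krajina and J. Segers. An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* 40 (2012).
9. A.-L. Fougères, C. Mercadier and J. P. Nolan. Dense classes of multivariate extreme value distributions. *J. Multivariate Anal.* 116 (2013).
10. N. Gissibl and C. Klüppelberg. Max-linear models on directed acyclic graphs. *Bernoulli* 24 (2018).
11. M. X. Goemans and D. P. Williamson. New 3/4-approximation algorithms for the maximum satisfiability problem. *SIAM J. Discrete Math.* 7 (1994).
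12. N. Goix, A. Sabourin and S. Clémençon. Learning the dependence structure of rare events: a non-asymptotic study. *Proc. COLT* (2015).
13. D. Hunter. An upper bound for the probability of a union. *J. Appl. Probab.* 13 (1976).
14. A. Janßen and P. Wan. $k$-means clustering of extremes. *Electron. J. Stat.* 14 (2020).
15. O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990).
16. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
17. A. Wigderson and A. Yehudayoff. Population recovery and partial identification. *Mach. Learn.* 102 (2016).
18. X. Zhang, J. Blanchet, Y. Marzouk, V. A. Nguyen and S. Wang. Wasserstein-based minimax estimation of dependence in multivariate regularly varying extremes. arXiv:2312.09862.
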